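# A necessary and sufficient condition for the atomic decomposition of Musielak–Orlicz Hardy spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ky proved the atomic decomposition of the Hardy space $H^\varphi(\mathbb R^n)$ under a uniform Muckenhoupt condition on $\varphi$. Among all $\varphi$ of positive lower type and upper type 1, we determine exactly when his conclusion holds for bounded atoms. We also determine the exact number of vanishing moments required, including at the endpoint. The criterion is a doubling inequality on single balls, imposed only above the graph of a function in $L^\varphi$. The same criterion decides the existence of an atomic characterization for every finite upper type.

## 1. Introduction

### 1.1. Setting

Let $\varphi:\mathbb R^n\times[0,\infty)\to[0,\infty)$ satisfy $\varphi(x,0)=0$, with $\varphi(\cdot,t)$ positive and locally integrable for $t>0$. We assume that $\varphi$ has uniform lower type $p$ and uniform upper type $P$, where $0<p\le1\le P<\infty$. Replacing $\varphi$ by the equivalent function $\sup_{u\in\mathbb Q_+}\varphi(x,u)\min\{(t/u)^p,(t/u)^P\}$, we may assume
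$$a^p\varphi(x,t)\le\varphi(x,at)\le a^P\varphi(x,t)\qquad(a\ge1).\tag{1}$$
No Muckenhoupt, doubling or continuity condition in $x$ is assumed. Write
$$\varphi(E,t)=\int_E\varphi(x,t)\,dx,\qquad \rho(F)=\int\varphi(x,|F|)\,dx,$$
and let $\|F\|=\inf\{\lambda>0:\rho(F/\lambda)\le1\}$ be the quasi-norm of $L^\varphi$. Balls are open. A ball $B$ has centre $x_B$ and radius $r_B$, and $\lambda B$ is its concentric dilate. The Hardy–Littlewood maximal operator is $M$.

Fix integers $m,s\ge0$ and put $N=(m+2)(n+1)$. As in [Ky], $\mathcal S_m$ consists of the Schwartz functions with $|\partial^\beta\psi(x)|\le(1+|x|)^{-N}$ for $|\beta|\le m+1$. With $\psi_\tau=\tau^{-n}\psi(\cdot/\tau)$, set
$$f_m^*(x)=\sup_{\psi\in\mathcal S_m}\ \sup_{|x-y|<\tau}|f*\psi_\tau(y)|.$$
The space $H^\varphi_m$ consists of the $f\in\mathcal S'$ with $\|f\|_{H^\varphi_m}=\|f_m^*\|<\infty$.

An *$s$-block* on $B$ is a bounded function $b$ that vanishes outside $B$ and whose moments of order at most $s$ vanish. Its *height* is $\|b\|_\infty$. Blocks are exactly the multiples of Ky's $(\varphi,\infty,s)$-atoms. For blocks $b_j$ on $B_j$ with heights $t_j$, put
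$$\Lambda=\inf\Big\{\lambda>0:\sum_j\varphi(B_j,t_j/\lambda)\le1\Big\},\qquad \Sigma=\Big\|\sum_jt_j\chi_{B_j}\Big\|.$$
The infimum of $\Lambda$ over all representations $f=\sum b_j$ in $\mathcal S'$ defines Ky's space $H^{\varphi,\infty,s}_{\rm at}$. The infimum of $\Sigma$ defines a space $H^{\varphi,s}_\Sigma$, of the kind used in [ST].

For $q<\infty$, the space $H^{\varphi,q,s}_{\rm at}$ is defined by $\Lambda$, using possibly unbounded blocks with height
$$\|b\|_{L^q_\varphi(B)}=\sup_{t>0}\Big(\frac1{\varphi(B,t)}\int_B|b|^q\varphi(x,t)\,dx\Big)^{1/q}.$$

### 1.2. Known results

There are three main lines of sufficient conditions.

1. **Uniform Muckenhoupt conditions.** Write $\varphi\in\mathbb A_q$ if $\varphi(\cdot,t)\in A_q$ uniformly in $t$. Let $q(\varphi)$ be the infimum of such $q$, and $i(\varphi)$ the supremum of the lower types. For $P=1$ and $q(\varphi)<\infty$, Ky [Ky, Theorem 3.1] proved $H^\varphi_{m(\varphi)}=H^{\varphi,q,s}_{\rm at}$ when $q>q(\varphi)$ and
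$$s\ge m(\varphi):=\lfloor nq(\varphi)/i(\varphi)-n\rfloor.$$
See also [YLK]. The extensions to the Lorentz scale in [JWYYZ, LW] allow finite upper type, but keep the Muckenhoupt hypothesis and the index $m(\varphi)$.

2. **Doubling weights.** Strömberg and Torchinsky [ST] treated $\varphi=w(x)t^p$ with $w$ merely doubling.

3. **Maximal inequalities on the lattice.** This line covers variable exponents [NS, CW], ball quasi-Banach function spaces [SHYY] and generalized Orlicz functions [INS]. It rests on the boundedness of $F\mapsto(M|F|^r)^{1/r}$ for some $r>0$, usually in vector-valued form.

None of these hypotheses is necessary. Example 3 in Section 7 violates all three.

### 1.3. New results

**Definition.** For $d>0$, we say that $\varphi$ satisfies $(D_d)$ if there are $K\ge1$ and $0\le g\in L^\varphi$ such that
$$\min\{1,\varphi(\lambda B,t)\}\le K\,\varphi(B,\lambda^dt)\tag{$D_d$}$$
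for all balls $B$, all $\lambda\ge1$ and all $t>\operatorname{ess\,inf}_{\lambda B}g$. Let $d(\varphi)$ be the infimum of such $d$, with $\inf\emptyset=\infty$.

Below, equality of spaces always includes equivalence of quasi-norms.

**Theorem A.** *Let $P=1$. For all $m,s\ge0$ the following are equivalent.*

- (a) $H^\varphi_m=H^{\varphi,\infty,s}_{\rm at}$.
- (b) $H^\varphi_m=H^{\varphi,s}_\Sigma$.
- (c) $\|\sum b_j\|_{H^\varphi_m}\le C\Lambda$ *for all finite families of $s$-blocks.*
- (d) $d(\varphi)<n+1+\min\{m,s\}$.

*If $\varphi\in\mathbb A_q$ with $1<q<\infty$, they are also equivalent to*

- (e) $H^\varphi_m=H^{\varphi,q,s}_{\rm at}$.

Thus the least admissible value of both $s$ and $m$ is $\max\{0,\lfloor d(\varphi)-n\rfloor\}$. In Ky's class $d(\varphi)\le nq(\varphi)/i(\varphi)$, so Theorem A contains his theorem. The gap between these two indices can be arbitrarily large (Example 2).

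**Theorem B.** *Let $1\le P<\infty$ and $l=\min\{m,s\}$. Then*
$$d(\varphi)<\frac nP+1+l\quad\Longrightarrow\quad H^\varphi_m=H^{\varphi,s}_\Sigma\quad\Longrightarrow\quad d(\varphi)<n+1+l.$$
*Moreover, $H^\varphi_m=H^{\varphi,s}_\Sigma$ for some $m,s$ if and only if there are $K$ and $0\le g\in L^\varphi$ such that, for all balls $B$,*
$$\min\{1,\varphi(4B,t)\}\le K\varphi(B,t)\quad\text{whenever }t>\operatorname{ess\,inf}_{4B}g.\tag{2}$$

**Corollary C.** *Let $P=1$, $m\ge s$ and $d(\varphi)<n+1+s$. Then the dual of $H^\varphi_m$ is the space of $v\in L^1_{\rm loc}$, modulo polynomials of degree at most $s$, with*
$$\|v\|_*=\sup_B\frac1{\|\chi_B\|}\inf_{\deg\pi\le s}\int_B|v-\pi|<\infty.$$
*The pairing is $\int fv$ on $s$-blocks $f$. In particular, the dual is $BMO^\varphi$ whenever $d(\varphi)<n+1$.*

Under the uniform Muckenhoupt condition, Corollary C is due to [Ky, LY].

To my knowledge, both the sufficiency of the criterion in this generality and its necessity are new. Two limits should be noted. For $P>1$ we do not determine the exact number of moments, and for unbounded atoms we retain the hypothesis $\mathbb A_q$.

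The function $g$ plays a role like that of the integrable error terms in the theory of generalized Orlicz spaces [HH]. The random multipliers in Section 2 are in the spirit of Maurey–Nikishin factorization. Section 4 adapts the method of [Ca, DKKP].

## 2. Dilating families of balls

By (1),
$$\min\{\|F\|^p,\|F\|^P\}\le\rho(F)\le\max\{\|F\|^p,\|F\|^P\}.$$
We use this without comment. Summing a geometric series pointwise gives, as in [Ky, Lemma 5.4],
$$\sum_{k\in\mathbb Z}\varphi(\{|F|\ge2^k\},a2^k)\le C\rho(aF)\qquad(a>0).\tag{3}$$
If $P=1$, then $\varphi(x,t)/t$ is nonincreasing. In that case $\rho$ is countably subadditive and $\Sigma\le\Lambda$.

For a finite family of balls $B_j$ with heights $t_j>0$, put
$$S_\lambda=\sup_jt_j\chi_{\lambda B_j},\qquad \omega_B(x)=\Big(1+\frac{|x-x_B|}{r_B}\Big)^{-1}.$$
Let $\alpha(\lambda)\in[1,\infty]$, for $\lambda\ge1$, be the best constant in $\|S_\lambda\|\le\alpha(\lambda)\|S_1\|$ over all finite families. The function $\alpha$ is nondecreasing and submultiplicative.

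Call a finite family *separated* if its heights lie in $c\,2^{\mathbb Z}$ for some $c>0$ and balls of equal height are disjoint. For such a family, (3) gives
$$\sum_j\varphi(B_j,t_j)\approx\rho(S_1),\qquad \Lambda\approx\Sigma\approx\|S_1\|.\tag{4}$$

**Vitali reduction.** Given a finite family, round its heights down to powers of 2 and apply the Vitali selection at each height. This yields a separated subfamily. Each $B_j$ meets a selected ball $B_i$ with the same rounded height and with $r_{B_i}\ge r_{B_j}$. Hence
$$\lambda B_j\subset3\lambda B_i\quad(\lambda\ge1),\qquad \omega_{B_j}\le3\omega_{B_i}.\tag{5}$$

**Proposition 1.** *For $\sigma>0$ the following are equivalent.*

- (i) $d(\varphi)<\sigma$.
- (ii) $\alpha(\lambda)\le C\lambda^d$ *for all $\lambda\ge1$, for some $0<d<\sigma$.*
- (iii) $\|\sup_jt_j\omega_{B_j}^\sigma\|\le C\|S_1\|$ *for all finite families.*

*Moreover, $(D_d)$ implies $\alpha(\lambda)\le C\lambda^d$ with the same $d$, and $d(\varphi)<\infty$ is equivalent to (2).*

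By (5), it suffices to check (iii) on separated families. Conversely, (iii) extends to arbitrary families by monotone convergence, since a supremum of lower semicontinuous functions equals the supremum of a countable subfamily.

**Proof.** *(i)⇒(ii).* Assume $(D_d)$. Take a separated family, scaled so that $\sum\varphi(B_j,t_j)=1/(2K)$. Then $\|S_1\|\ge c$ by (4).

Let $\mu\ge1$. For each $j$, either $\mu^{-d}t_j\le g$ a.e. on $\mu B_j$, or $(D_d)$ applies at $t=\mu^{-d}t_j$. In the second case its right side is less than 1, so
$$\varphi(\mu B_j,\mu^{-d}t_j)\le K\varphi(B_j,t_j).$$
Therefore $\rho(\mu^{-d}S_\mu)\le\rho(g)+1$, and $\|S_\mu\|\le C\mu^d\|S_1\|$. Taking $\mu=3\lambda$ and using (5) gives $\alpha(\lambda)\le C\lambda^d$.

*(ii)⇒(iii).* Let $\|S_1\|=1$. We have $\sup_jt_j\omega_{B_j}^\sigma\le C\sup_{i\ge0}2^{-i\sigma}S_{2^i}$. The modular of the right side is at most
$$C\sum_{i\ge0}2^{-i(\sigma-d)p}\rho(2^{-id}S_{2^i})\le C.$$

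*(iii)⇒(ii).* Clearly (iii) gives $\alpha(\lambda)\le C\lambda^\sigma$. We must lower the exponent strictly.

Take a separated family with $\|S_1\|=1$, and fix $\gamma>P^2/p$. We first show that
$$W=\Big(\sum_j(t_j\omega_{B_j}^\sigma)^\gamma\Big)^{1/\gamma}\quad\text{satisfies}\quad\rho(W)\le C.\tag{6}$$
Let $\xi_j$ be independent positive random variables with $\Pr(\xi_j\le u)=\exp(-u^{-\gamma})$. Their positive moments of order less than $\gamma$ are finite. Put $Y=\sup_j\xi_jt_j\omega_{B_j}^\sigma$. By independence, $\Pr(Y(x)\le W(x))=1/e$ for every $x$. Hence $(1-1/e)\rho(W)\le\mathbb E\rho(Y)$.

On the other hand, (iii) gives $\rho(Y)\le C(1+Z^{P/p})$, where
$$Z=\sum_j\varphi(B_j,\xi_jt_j)\le\sum_j(1+\xi_j^P)\varphi(B_j,t_j).$$
By Minkowski's inequality, (4) and the choice of $\gamma$, we have $\mathbb EZ^{P/p}\le C$. This proves (6).

Put $F_i=2^{-i\sigma}S_{2^i}$. Summing a geometric series for each $j$ gives $\sum_{i\ge0}F_i^\gamma\le(C_1W)^\gamma$. By (1) and Hölder's inequality,
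$$\frac1k\sum_{i=1}^k\varphi(x,F_i)\le\varphi(x,C_1W)\,\frac1k\sum_{i=1}^k\Big(\frac{F_i}{C_1W}\Big)^p\le k^{-p/\gamma}\varphi(x,C_1W).$$
After integrating, we find $i\le k$ with $\|F_i\|\le Ck^{-\varepsilon}$, where $\varepsilon=p/(\gamma P)$. Then
$$\|S_{3\cdot2^k}\|\le\alpha(3\cdot2^{k-i})\,2^{i\sigma}\|F_i\|\le Ck^{-\varepsilon}2^{k\sigma}.$$
By (5), $\alpha(2^k)\le Ck^{-\varepsilon}2^{k\sigma}$. This is less than $2^{k\sigma}$ for some large $k$, and submultiplicativity gives (ii).

*(ii)⇒(i).* Choose $d<\kappa<\sigma$. We have shown that (iii) holds with exponent $\kappa$. We prove $(D_\kappa)$.

For a large $K$ to be fixed, call $(B,\lambda,t)$ *bad* if $\lambda\ge1$, $t\in2^{\mathbb Z}$ and
$$K\varphi(B,\lambda^\kappa t)<\varphi(\lambda B,t)\le1.$$
Consider bad triples for which the family $(\lambda_jB_j,t_j)$ is separated. We claim that $\sum\varphi(\lambda_jB_j,t_j)<1$.

If not, pass to a subfamily for which this sum lies in $[1,2]$. Then $\sum\varphi(B_j,\lambda_j^\kappa t_j)\le2/K$. Since $\chi_{\lambda B}\le(2\lambda)^\kappa\omega_B^\kappa$, we obtain from (4) and (iii) that
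$$c\le\big\|\sup_jt_j\chi_{\lambda_jB_j}\big\|\le C\big\|\sup_j\lambda_j^\kappa t_j\chi_{B_j}\big\|\le C(2/K)^{1/P}.$$
This is false for $K$ large. Fix such a $K$; the claim follows.

Define $g=2\sup t\chi_{\lambda B}$, the supremum being over all bad triples, and $g=0$ if there are none. The claim, (5) and $\alpha(3)<\infty$ bound the norms of all finite subsuprema uniformly. So $g\in L^\varphi$.

Now let $t>\operatorname{ess\,inf}_{\lambda B}g$. If $\varphi(\lambda B,t)\le1$, take $t'\in2^{\mathbb Z}\cap(t/2,t]$. The triple $(B,\lambda,t')$ is not bad, since otherwise $g\ge2t'>t$ on $\lambda B$. Hence $\varphi(\lambda B,t)\le2^PK\varphi(B,\lambda^\kappa t)$.

If $\varphi(\lambda B,t)>1$, then $1<\|t\chi_{\lambda B}\|\le C\|\lambda^\kappa t\chi_B\|$, so $\varphi(B,\lambda^\kappa t)\ge c$. This proves $(D_\kappa)$.

*Condition (2).* It follows from $(D_d)$ by taking $\lambda=4$. Conversely, assume (2). The first step of this proof, with $\mu=4$ and $d=0$, gives $\alpha(4/3)<\infty$. By submultiplicativity, (ii) holds for some $\sigma$. ∎

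## 3. From suprema to sums

**Proposition 2.** *If $\sigma>d(\varphi)$, then for every countable family*
$$\Big\|\Big(\sum_j(t_j\omega_{B_j}^\sigma)^P\Big)^{1/P}\Big\|\le C\Big\|\sum_jt_j\chi_{B_j}\Big\|.$$

**Proof.** It suffices to treat finite families. First let $P=1$, and assume $(D_d)$ with $d<\sigma$. Put $F=\sum t_j\chi_{B_j}$ and normalize $\rho(F)=1$.

Let $T_j$ be the largest $T\in2^{\mathbb Z}$ with
$$\varphi(B_j\cap\{F\ge T\},T)\ge\tfrac12\varphi(B_j,T).$$
It exists because this inequality holds for $T\le t_j$ and fails for $T>\|F\|_\infty$. The inequality fails at $2T_j$, and $\varphi(x,t)/t$ is nonincreasing, so
$$\int_{B_j}\frac{\varphi(x,F)}F\,dx\ge\frac{\varphi(B_j\cap\{F<2T_j\},2T_j)}{2T_j}\ge\frac{\varphi(B_j,T_j)}{4T_j}.$$
Multiplying by $t_j$ and summing gives
$$\sum_jt_j\,\frac{\varphi(B_j,T_j)}{T_j}\le4.\tag{7}$$

By (3), every separated subfamily of $(B_j,T_j)$ satisfies
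$$\sum_i\varphi(B_i,T_i)\le2\sum_k\varphi(\{F\ge2^k\},2^k)\le C.$$
Fix $\lambda\ge1$ and put
$$G=g+\lambda^{-d}\sup_jT_j\chi_{\lambda B_j}.$$
By (5) and Proposition 1, $\rho(G)\le C$ uniformly in $\lambda$.

Let $V_j=\operatorname{ess\,inf}_{\lambda B_j}G$. Then
$$V_j>\operatorname{ess\,inf}_{\lambda B_j}g,\qquad \lambda^dV_j\ge T_j,\qquad \varphi(\lambda B_j,V_j)\le\rho(G)\le C.$$
Thus $(D_d)$ yields
$$\int_{\lambda B_j}\frac{\varphi(x,G)}G\,dx\le\frac{\varphi(\lambda B_j,V_j)}{V_j}\le C\frac{\varphi(B_j,\lambda^dV_j)}{V_j}\le C\lambda^d\frac{\varphi(B_j,T_j)}{T_j}.\tag{8}$$

Put $H_\lambda=\lambda^{-d}\sum_jt_j\chi_{\lambda B_j}$. Where $H_\lambda>0$ we have $G>0$ and
$$\varphi(x,H_\lambda)\le\varphi(x,G)+H_\lambda\frac{\varphi(x,G)}G.$$
By (7) and (8), $\rho(H_\lambda)\le C$. Finally,
$$\sum_jt_j\omega_{B_j}^\sigma\le C\sum_{i\ge0}2^{-i(\sigma-d)}H_{2^i}.$$
Subadditivity and (1) show that the right side has bounded modular. This settles $P=1$.

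For general $P$, the function $\varphi(x,t^{1/P})$ has upper type 1 and satisfies $(D_{Pd})$, with $g^P$ in place of $g$. Apply the case just proved to it, with heights $t_j^P$ and exponent $P\sigma$. Then use $(\sum t_j^P\chi_{B_j})^{1/P}\le\sum t_j\chi_{B_j}$. ∎

## 4. Decomposition into blocks

**Proposition 3.** *Suppose $d(\varphi)<\infty$, and let $m,s\ge0$. Every $f\in H^\varphi_m$ is a sum in $\mathcal S'$ of $s$-blocks such that*
$$\sum_jt_j\chi_{B_j}\le Cf_m^*,\qquad \Lambda\le C\|f\|_{H^\varphi_m}.$$

**Proof.** Normalize $\|f\|_{H^\varphi_m}=1$ and fix $d$ with $\alpha(\lambda)\le C\lambda^d$.

*Step 1: growth of $\nu(R)=\|\chi_{B(0,R)}\|$.* The ball $B'=B(2Re_1,R)$ lies in $B(0,3R)\setminus B(0,R)$, and $5B'\supset B(0,3R)$. For $t=1/\nu(3R)$ this gives $\varphi(B',t)\ge c$, with $0<c<1$ independent of $R$. Hence $\varphi(B(0,R),t)\le1-c$, and $\nu(R)\le(1-c)^{1/P}\nu(3R)$. Therefore
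$$\sum_{k\ge0}\nu(2^k)^{-1}<\infty.\tag{9}$$

*Step 2: a reproducing formula.* Fix an integer $J\ge\max\{s,d\}$. Choose $\phi\in C_c^\infty(B(0,1))$ with integral 1 and vanishing moments of orders $1,\dots,J$. Put
$$\psi=\phi_{1/2}-\phi,\qquad \tilde\psi=\phi_{1/2}+\phi,\qquad \Phi=\phi*\phi.$$
Then $\psi_\tau*\tilde\psi_\tau=\Phi_{\tau/2}-\Phi_\tau$, and $\psi$ has vanishing moments through order $J$.

In this proof $\tau$ ranges over $2^{\mathbb Z}$. Put $u(y,\tau)=\tilde\psi_\tau*f(y)$. Translating the test functions shows that
$$|u(y,\tau)|+|\Phi_\tau*f(y)|+|\Phi_{\tau/2}*f(y)|\le Cf_m^*(z)\qquad(|y-z|\le10\tau).\tag{10}$$
So the left side is at most $C/\|\chi_{B(y,\tau)}\|$. By the bound on $\alpha$, it is at most
$$C\tau^{-d}(1+|y|)^d\quad(\tau\le1),\qquad C\nu(\tau)^{-1}(1+|y|/\tau)^d\quad(\tau\ge1).$$
In particular $\Phi_\tau*f\to0$ in $\mathcal S'$ as $\tau\to\infty$. Also $\Phi_\tau*f\to f$ as $\tau\to0$.

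For $\eta\in\mathcal S$ put $v(y,\tau)=\int\psi_\tau(x-y)\eta(x)\,dx$. Using Taylor's formula when $\tau\le1$, we bound $|v(y,\tau)|$ by
$$C_\eta\tau^{J+1}(1+|y|)^{-d-n-1}\quad(\tau\le1),\qquad C_\eta\tau^{-n}(1+|y|/\tau)^{-d-n-1}\quad(\tau\ge1).$$
With (9), this gives
$$\langle f,\eta\rangle=\sum_\tau\int uv\,dy,\qquad \sum_\tau\int|uv|\,dy<\infty.\tag{11}$$

*Step 3: the blocks.* The sets $\Omega_k=\{f_m^*>2^k\}$ are open, and they are proper by (9). Put $\delta_k(y)=\operatorname{dist}(y,\Omega_k^c)$.

Since $f_m^*$ is finite a.e., $\delta_k(y)\to0$ as $k\to\infty$. Since $f\neq0$, the function $f_m^*$ is everywhere positive. It is also lower semicontinuous, so $\delta_k(y)\to\infty$ as $k\to-\infty$. Therefore the sets
$$E_k=\{(y,\tau):\delta_{k+1}(y)\le10\tau<\delta_k(y)\}$$
partition $\mathbb R^n\times2^{\mathbb Z}$. By (10), $|u|\le C2^k$ on $E_k$.

For each $k$ take a Whitney cover of $\Omega_k$ by balls $B(x_i,r_i)$ with $r_i=\delta_k(x_i)/10$, such that the balls $B_{k,i}=B(x_i,4r_i)\subset\Omega_k$ have bounded overlap. Take an associated partition of unity $\zeta_i\ge0$, with $\zeta_i$ supported in $B(x_i,2r_i)$ and $|\nabla\zeta_i|\le C/r_i$. Define
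$$h_{k,i}^\epsilon(x)=\sum_{\tau>\epsilon}\int\chi_{E_k}(y,\tau)\,\zeta_i(y)\,\psi_\tau(x-y)\,u(y,\tau)\,dy.$$
Only $\tau<6r_i/5$ contribute. So $h_{k,i}^\epsilon$ is an $s$-block on $B_{k,i}$.

We claim that $|h_{k,i}^\epsilon|\le C2^k$. Replacing $\zeta_i(y)$ by $\zeta_i(x)$ costs at most $C2^k\sum_{\tau<6r_i/5}\tau/r_i\le C2^k$. It remains to bound the sum over $\epsilon<\tau<6r_i/5$ of
$$I_\tau=\int\chi_{E_k}(y,\tau)\,\psi_\tau(x-y)\,u(y,\tau)\,dy.$$
Each $|I_\tau|$ is at most $C2^k$. Also $I_\tau=0$ unless $\delta_{k+1}(x)<11\tau$ and $9\tau<\delta_k(x)$. Apart from at most two values, these $\tau$ satisfy
$$\delta_{k+1}(x)\le9\tau,\qquad 11\tau\le\delta_k(x).$$
The dyadic numbers satisfying the last two inequalities are consecutive. For them $B(x,\tau)\times\{\tau\}\subset E_k$, so $I_\tau=\Phi_{\tau/2}*f(x)-\Phi_\tau*f(x)$. Their sum telescopes, and (10) bounds both end terms by $C2^k$. This proves the claim.

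By (11) and this uniform bound, $h_{k,i}^\epsilon$ converges weak-star in $L^\infty$ as $\epsilon\to0$. The limit $h_{k,i}$ is an $s$-block on $B_{k,i}$ of height at most $C2^k$. Again by (11), $f=\sum_{k,i}h_{k,i}$ unconditionally in $\mathcal S'$. Both asserted estimates follow from $\sum_i\chi_{B_{k,i}}\le C\chi_{\Omega_k}$ and (3). ∎

## 5. Proofs of Theorems A and B

Put $l=\min\{m,s\}$ and $\sigma=n+1+l$.

### 5.1. One block

Let $b\in L^1$ vanish outside $B$ and have vanishing moments through order $s$. Let $A$ be the mean of $|b|$ on $B$. For $\psi\in\mathcal S_m$, Taylor's formula of order $l$ gives
$$|b*\psi_\tau(y)|\le CA\,(r_B/\tau)^\sigma\sup_{z\in B}(1+|y-z|/\tau)^{-N}.\tag{12}$$
If $x\notin2B$, $|x-y|<\tau$ and $z\in B$, then $\tau+|y-z|\ge|x-x_B|/2$. Since $N\ge\sigma$ and $b_m^*\le CMb$, it follows that
$$b_m^*\le C\chi_{2B}Mb+CA\,\omega_B^\sigma\le C\|b\|_\infty\,\omega_B^\sigma.\tag{13}$$

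This decay is attained. Let $a=\partial_1^{s+1}\eta$, where $\eta\in C_c^\infty(B(0,1))$ is real and $\int\eta\ne0$. Normalize $\|a\|_\infty=1$. Given $x$, take $\tau=1+|x|$ and consider two test functions in $\mathcal S_m$.

- If $\psi(y)=cy_1^{s+1}$ on the unit ball, then $|a*\psi_\tau(0)|=c'\tau^{-n-s-1}$.
- If $\psi(y)=c\tau^{-m-1}a(-\tau y)$, then $|a*\psi_\tau(0)|=c'\tau^{-n-m-1}$.

The positive constants can be chosen independent of $\tau$. Hence
$$a_m^*(x)\ge c(1+|x|)^{-\sigma}.\tag{14}$$

### 5.2. Necessity

Assume either (c), or $H^\varphi_m=H^{\varphi,s}_\Sigma$ with any $P$. We show that $d(\varphi)<\sigma$.

Take a separated family with $\|S_1\|=1$, and put $b_j=t_ja((\cdot-x_{B_j})/r_{B_j})$. For independent uniform signs $\epsilon_j$, let $f_\epsilon=\sum\epsilon_jb_j$. By (4), $\rho((f_\epsilon)_m^*)\le C$ for every choice of signs.

If $\epsilon'$ is obtained by flipping $\epsilon_j$, then $2(b_j)_m^*\le(f_\epsilon)_m^*+(f_{\epsilon'})_m^*$. So for each $x$, with probability at least $1/2$,
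$$(f_\epsilon)_m^*(x)\ge\max_j(b_j)_m^*(x).$$
Taking expectations gives $\rho(\max_j(b_j)_m^*)\le C$. By (14), $\|\sup_jt_j\omega_{B_j}^\sigma\|\le C$. Proposition 1 now gives $d(\varphi)<\sigma$.

### 5.3. Proof of Theorem A

Assume (d). If $f=\sum b_j$ in $\mathcal S'$, then (13) gives $f_m^*\le C\sum t_j\omega_{B_j}^\sigma$. By Proposition 2,
$$\|f\|_{H^\varphi_m}\le C\Sigma\le C\Lambda.$$
With Proposition 3, this proves (a) and (b). Each of (a) and (b) implies (c), and (c) implies (d) by §5.2.

Now let $\varphi\in\mathbb A_q$. Since $\|b\|_{L^q_\varphi(B)}\le\|b\|_\infty$, (e) implies (c). For the same reason, (a) gives a continuous inclusion $H^\varphi_m\subset H^{\varphi,q,s}_{\rm at}$.

For the reverse inclusion under (d), let $b$ be a block on $B$ with $t=\|b\|_{L^q_\varphi(B)}>0$. Hölder's inequality and $\mathbb A_q$ give $A\le Ct$ in (13). By doubling and Muckenhoupt's theorem that $M$ is bounded on $L^q(w)$ for $w\in A_q$,
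$$\int_{2B}\varphi(x,Mb)\,dx\le\int_{2B}\big(1+(Mb/t)^q\big)\varphi(x,t)\,dx\le C\varphi(B,t).$$
Sum the local terms in (13) by subadditivity, and the tails by Proposition 2. This gives $\|f\|_{H^\varphi_m}\le C\Lambda$ for these blocks too, and proves (e). ∎

### 5.4. Proof of Theorem B

In view of §5.2 and Propositions 1 and 3, only one estimate remains: $\|f\|_{H^\varphi_m}\le C\Sigma$ for $f=\sum b_j$, when $P>1$ and $d(\varphi)<n/P+1+l$.

Choose $d(\varphi)<\kappa<n/P+1+l$, and note that $N>n+\kappa$. Put $F=\sum t_j\chi_{B_j}$, and assume $\|F\|<\infty$.

Let $Q_j$ be the dyadic cube containing $x_{B_j}$ with $r_{B_j}/4<\operatorname{diam}Q_j\le r_{B_j}/2$. For a dyadic cube $Q$, let $B_Q=B(x_Q,r_Q)$ be its inscribed ball, and put $a_Q=\sum_{Q_j=Q}t_j$. Since $Q_j\subset B_j$, we have $\sum_Q a_Q\chi_{B_Q}\le F$. By Propositions 1 and 2, the functions
$$U=\sup_B\big(\inf_BF\big)\omega_B^\kappa,\qquad W=\Big(\sum_Q(a_Q\omega_{B_Q}^\kappa)^P\Big)^{1/P}$$
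have norm at most $C\|F\|$. We show that $f_m^*\le C(U+W)$.

Fix $x$, $\psi\in\mathcal S_m$ and $|x'-x|<\tau$. Write $e(y)=(1+|x-y|/\tau)^{-1}$.

*Blocks with $r_{B_j}\ge\tau$.* Let $F_\tau$ be their part of the sum $F$. Given $y$, choose a $\tau/2$-net of $\overline{B(y,\tau)}$ with at most $C_n$ points. Every ball of radius at least $\tau$ containing $y$ contains $B(z,\tau/2)$ for some point $z$ of the net. So for one such $z$,
$$F_\tau(y)\le C_n\inf_{B(z,\tau/2)}F\le Ce(y)^{-\kappa}U(x).$$
These blocks therefore contribute at most $C\tau^{-n}\int F_\tau e^N\,dy\le CU(x)$ to $|f*\psi_\tau(x')|$.

*Blocks with $r_{B_j}<\tau$.* By (12), they contribute at most
$$C\sum_{r_Q\le\tau}a_Q(r_Q/\tau)^\sigma e(x_Q)^N.$$
For these cubes, $\omega_{B_Q}(x)\ge c(r_Q/\tau)e(x_Q)$. With $P'=P/(P-1)$, Hölder's inequality bounds the sum by
$$CW(x)\Big(\sum_{r_Q\le\tau}(r_Q/\tau)^{(\sigma-\kappa)P'}e(x_Q)^{(N-\kappa)P'}\Big)^{1/P'}.$$
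Over the cubes with a given $r_Q=r\le\tau$, the sum of $e(x_Q)^{(N-\kappa)P'}$ is at most $C(\tau/r)^n$. Since $(\sigma-\kappa)P'>n$, the bracket is bounded. ∎

## 6. Proof of Corollary C

Here $\sigma=n+1+s$. Finite sums of blocks are blocks, so blocks are dense in $H^\varphi_m$ by Theorem A.

**Every $v$ defines a functional.** Let $\|v\|_*<\infty$ and choose $\max\{d(\varphi),n+s\}<d<\sigma$. Put $D_i=B(0,2^i)$ for $i\ge0$. There are polynomials $\pi_i$ of degree at most $s$ with $\int_{D_i}|v-\pi_i|\le C_v2^{id}$. For $i<k$ it follows that
$$\int_{D_k}|\pi_{i+1}-\pi_i|\le C_v2^{(k-i)(n+s)}2^{id}.$$
Summing gives $\int_{D_k}|v|\le C_v2^{kd}$. Hence $\int|v|(1+|x|)^{-\sigma}dx<\infty$.

Let $f$ be a block, and decompose $f=\sum b_j$ by Proposition 3. By (13), $\sum|b_j|\le Cf_m^*\le C_f(1+|x|)^{-\sigma}$. Dominated convergence gives
$$\Big|\int fv\Big|\le\sum_j\Big|\int b_jv\Big|\le\|v\|_*\sum_jt_j\|\chi_{B_j}\|\le\|v\|_*\Lambda\le C\|v\|_*\|f\|_{H^\varphi_m}.$$
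The third inequality holds because $\|F\|\le\rho(F)$ when $P=1$ and $\rho(F)\le1$. We apply this to $F=t_j\chi_{B_j}/\Lambda$ and sum.

**Every functional arises this way.** Let $L\in(H^\varphi_m)^*$. Let $\Pi_B$ be the orthogonal projection of $L^2(B)$ onto the polynomials of degree at most $s$. By Theorem A,
$$L_B(h)=L\big((h-\Pi_Bh)\chi_B\big)$$
is a functional on $L^\infty(B)$ of norm at most $C\|L\|\|\chi_B\|$.

Suppose $E_j\subset B$ and $|E_j|\to0$. The blocks $f_j=(\chi_{E_j}-\Pi_B\chi_{E_j})\chi_B$ satisfy $(f_j)_m^*\le C\omega_B^\sigma\in L^\varphi$. Also $(f_j)_m^*\le CMf_j\to0$ in measure. By dominated convergence, $L_B(\chi_{E_j})\to0$.

The Radon–Nikodym theorem now represents $L_B$ by a function $v_B$ with $\int_B|v_B|\le C\|L\|\|\chi_B\|$. If $B\subset B'$, then $v_{B'}-v_B$ annihilates all blocks on $B$, so it is a polynomial of degree at most $s$ there. Patching along the balls $D_i$ gives $v$ that represents $L$ on blocks and satisfies $\|v\|_*\le C\|L\|$. The same argument shows that $v$ is unique modulo such polynomials. ∎

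## 7. Comparisons and examples

**Example 1: the earlier hypotheses.**

- If $\varphi\in\mathbb A_q$, then $\varphi(\lambda B,t)\le C\lambda^{nq}\varphi(B,t)\le C\varphi(B,\lambda^{nq/p}t)$. So $d(\varphi)\le nq(\varphi)/i(\varphi)$ in Ky's class.
- If $F\mapsto(M|F|^r)^{1/r}$ is bounded on $L^\varphi$, then $S_\lambda\le\lambda^{n/r}(MS_1^r)^{1/r}$ gives $d(\varphi)\le n/r$.
- If $\varphi=w(x)t^p$, then $d(\varphi)=D(w)/p$, where $D(w)$ is the infimum of the $D$ for which $w(\lambda B)\le C\lambda^Dw(B)$ for all $B$ and $\lambda\ge1$. For the upper bound take $g=0$. For the lower bound test $\alpha$ on one ball. In particular, the doubling hypothesis of [ST] is necessary in Theorems A and B.

**Example 2: fewer moments inside Ky's class.** Let $\varphi=t^p+|x|^at$ with $0<p<1$ and $a>0$. Then $i(\varphi)=p$ and $q(\varphi)=1+a/n$, so Ky's index is $(n+a)/p$. On the other hand,
$$d(\varphi)=\max\{n/p,\ n+a\}.$$
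The upper bound holds term by term with $g=0$. The lower bound follows from $\|\chi_{B(0,R)}\|\approx\max\{R^{n/p},R^{n+a}\}$.

For $n=1$, $p=1/10$ and $a=9$, Ky's theorem requires $s\ge99$. The exact condition is $s\ge9$.

**Example 3: outside all three earlier classes.** Let $w$ be a positive doubling weight on $\mathbb R$ that is not in $A_\infty$ (see [FM]). A doubling weight that is $A_\infty$ on both half-lines is $A_\infty$ on $\mathbb R$. So, after a reflection, $w$ fails $A_\infty$ on $(0,\infty)$. Put
$$p(x)=\tfrac12+\tfrac12\max\{0,1-|2x+1|\},\qquad \varphi(x,t)=w(x)t^{p(x)}.$$

Since $p(\cdot)$ is continuous and nonconstant, letting $t\to\infty$ shows that the weights $\varphi(\cdot,t)$ are not uniformly doubling. This excludes the first two classes of §1.2. Boundedness of any $(M|F|^r)^{1/r}$ on $L^\varphi$ would force $w\in A_\infty$ on $(0,\infty)$, where $p(\cdot)$ is constant. This excludes the third.

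Nevertheless, (2) holds with $g=\chi_{[-10,10]}$. By doubling, we may assume that $4B$ meets $[-1,0]$. We may also assume $\varphi(B,t)<1$. Fix $D>D(w)$.

- If $r_B\le1$, then $t>1$ and $w(B)\ge cr_B^D$. Hence $1<t\le Cr_B^{-2D}$. As $p(\cdot)$ is Lipschitz, $t^{p(x)}\approx t^{p(y)}$ for $x,y\in4B$. So (2) follows from doubling.
- If $r_B>1$, then $w(B\setminus[-1,0])\ge c\,w(4B)\ge c'$. Hence $t\le C$, and $\varphi(4B,t)\le Ct^{1/2}w(4B)\le C\varphi(B,t)$.

Thus Ky's atomic decomposition by bounded atoms holds for this $\varphi$ when $m,s$ are large.

**Example 4: testing single atoms is not enough.** Let $\varphi=t^{p(x)}$ on $\mathbb R$, where $p:\mathbb R\to[1/2,1]$ is Lipschitz, 1-periodic and nonconstant.

For $r_B\le2$ we have $\|\chi_B\|\approx r_B^{1/p(x_B)}$. For $r_B\ge1$, periodicity gives $\varphi(2B,t)\le C\varphi(B,t)$. So $\|\chi_{2B}\|\le C\|\chi_B\|$ for all $B$, and hence $\|\omega_B^\sigma\|\le C\|\chi_B\|$ for large $\sigma$. By (13), all $(\varphi,\infty,s)$-atoms are uniformly bounded in $H^\varphi_m$ when $m,s$ are large.

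Now choose an interval $B$ on which $p\ge p_1$, such that some dilate $\lambda B$ contains an interval on which $p\le p_0<p_1$. For $k$ integer translates of $B$, all of height 1,
$$\|S_1\|\le Ck^{1/p_1},\qquad \|S_\lambda\|\ge ck^{1/p_0}.$$
So $\alpha(\lambda)=\infty$ and $d(\varphi)=\infty$. The atomic characterization fails for every $m$ and $s$.
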